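\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\np}{\triangleleft_p}
\newcommand{\hT}{\widehat{T}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{clly}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of virtual $p$-efficiency for fibred 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wilkes's theorem on virtual $p$-efficiency of JSJ decompositions. We also reprove his theorem that graph manifold groups are virtually conjugacy $p$-separable, and show that $p$-efficiency alone does not make such a group conjugacy $p$-separable.
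\end{abstract}

\section{Introduction}

The JSJ decomposition expresses the fundamental group of an irreducible 3-manifold as a graph of groups. Wilton and Zalesskii \cite{WZ10} showed that this splitting is faithfully reflected in the finite quotients of the group. Finite $p$-group quotients can see much less: those of a knot group are all cyclic. One therefore allows passage to a finite cover. Aschenbrenner and Friedl \cite{AF13} showed that every closed graph manifold has a finite cover whose JSJ decomposition is `$p$-efficient', and asked what happens for other 3-manifolds. Wilkes answered their question with the following result, the main theorem of \cite{Wil17}.

\begin{introthm}\label{A}
Let $p$ be a prime, and let $M$ be a compact 3-manifold with a finite cover that fibres over the circle with fibre of negative Euler characteristic. Then the JSJ decomposition of some finite cover of $M$ is $p$-efficient.
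\end{introthm}

Wilkes's proof is the only earlier one known to us. It first establishes $p$-efficiency for splittings of surfaces, using the criteria of Higman \cite{Hig64} and Chatzidakis \cite{Cha94} for amalgams and HNN extensions of $p$-groups. It then determines the pro-$p$ topology of certain semidirect products, and finally matches the JSJ tori with reducing curves of the monodromy.

We need none of these steps. We show that in any finite graph of groups the conditions on the vertex groups follow from those on the edge groups (Proposition \ref{edges}). For a torus in a surface bundle, the edge conditions hold as soon as the ambient group is residually $p$. The whole proof is in Section \ref{sec:eff}. Besides elementary topology and Bass--Serre theory it uses two classical facts, (P3) and (P4) below. It applies to any family of disjoint incompressible tori.

The same criterion is the starting point for a direct proof of Wilkes's second theorem.

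\begin{introthm}\label{B}
For every prime $p$, the fundamental group of a compact graph manifold is virtually conjugacy $p$-separable.
\end{introthm}

As in \cite{WZ10,Wil17}, we treat elliptic and hyperbolic elements separately. We use no combination theorem. Nor do we use, or reprove, the results of \cite{Wil17} on Fuchsian groups and Seifert fibre spaces. In \cite{Wil17}, Theorem \ref{B} is deduced from the assertion that every $p$-efficient graph manifold with hyperbolic base orbifolds has a conjugacy $p$-separable group. Example \ref{ex} shows that this assertion needs a further hypothesis, which we arrange in a finite cover.

\begin{cnv}\leavevmode
\begin{itemize}
\item The prime $p$ is fixed and $\Z_p$ is the ring of $p$-adic integers. We write $U\np G$ when $U$ is a normal subgroup of $p$-power index.
\item Manifolds are connected and orientable, and may have boundary. Orientability costs nothing in Theorems \ref{A} and \ref{B}, since it holds in a cover of degree at most two.
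\item A \emph{graph manifold} is a compact irreducible 3-manifold, not a Sol manifold, whose JSJ decomposition is non-trivial and has only Seifert fibred pieces.
\item References to \cite{Wil17} are to the arXiv version.
\end{itemize}
\end{cnv}

\section{Preliminaries}

The subgroups $U\np G$ form a base of neighbourhoods of $1$ for the \emph{pro-$p$ topology} on a group $G$. This topology is Hausdorff exactly when $G$ is residually $p$. A subgroup $H$ is \emph{$p$-separable} if it is closed. It is \emph{topologically $p$-embedded} if every $N\np H$ contains $U\cap H$ for some $U\np G$. The group $G$ is \emph{conjugacy $p$-separable} if any two elements that are conjugate in every finite $p$-group quotient are conjugate in $G$.

\begin{defn}
A finite graph of groups with fundamental group $G$ is \emph{$p$-efficient} if $G$ is residually $p$ and all vertex and edge groups are $p$-separable and topologically $p$-embedded in $G$.
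\end{defn}

We write $T$ for the Bass--Serre tree, with a $G$-invariant orientation, and $[v,w]$ for the geodesic between two vertices. The stabilisers $G_v$ and $G_e$ are the conjugates of the vertex and edge groups. We use the following standard facts.

\begin{enumerate}[(P1)]
\item If $V\np U\np G$, then $V$ is open in $G$. Indeed, the finitely many conjugates of $V$ intersect in a normal subgroup of $p$-power index.
\item Centralisers in a residually $p$ group are closed, as in any Hausdorff group. (Compare the separability arguments of Long and Niblo \cite{LN91}.)
\item Free groups and orientable surface groups are residually $p$. (The latter are residually free \cite{Bau62}.)
\item An automorphism of a finite $p$-group $P$ that acts trivially on $H_1(P;\F_p)$ has $p$-power order. This is Burnside's theorem \cite[Theorem 5.1.4]{Gor68}.
\end{enumerate}

\section{Virtual $p$-efficiency}\label{sec:eff}

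We begin by removing the vertex groups from the problem. We use two familiar constructions: counting crossings of an edge, and extending a homomorphism trivially over the rest of a graph of groups. Both are applied to an open subgroup of $G$.

\begin{prop}\label{edges}
Let $G$ be the fundamental group of a finite graph of groups.
\begin{enumerate}[(i)]
\item If all edge groups are $p$-separable in $G$, then so are all vertex groups.
\item If all edge groups are topologically $p$-embedded in $G$, then so are all vertex groups.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a vertex $v$ of $T$.

(i) Let $g\notin G_v$, and let $e_1,\dots,e_n$ be the edges of $[v,gv]$. For $i>1$ the set $\{h\in G: he_1=e_i\}$ is empty or a coset of $G_{e_1}$. It is therefore closed, and it does not contain $1$. So there is $U\np G$ such that the orbit $Ue_1$ contains none of $e_2,\dots,e_n$.

Let $c(x,y)$ be the signed number of edges of $Ue_1$ crossed by $[x,y]$. Then $c$ is $U$-invariant and $c(x,y)+c(y,z)=c(x,z)$. Hence $u\mapsto c(v,uv)\bmod p$ is a homomorphism $U\to\Z/p$, and its kernel $V$ is open in $G$ by (P1). Since $c(v,gv)=\pm1$, we have $gv\notin Vv$. Thus $Vg$ is a neighbourhood of $g$ disjoint from $G_v$.

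(ii) Let $N\np G_v$. The edges at $v$ fall into finitely many $G_v$-orbits. Choose $U\np G$ with $U\cap G_e\leq N$ for one edge $e$ in each orbit. As $G_v$ normalises $U$ and $N$, the same inclusion holds for every edge at $v$.

The action on $T$ expresses $U$ as a graph of groups in which $U\cap G_v$ is a vertex group. The natural map $U\cap G_v\to G_v/N$ kills all the incident edge groups. It therefore extends to a homomorphism $U\to G_v/N$ that sends the other vertex groups and the stable letters to $1$. The kernel is open in $G$ by (P1), and its intersection with $G_v$ lies in $N$.
\end{proof}

The next two lemmas deal with the edge groups.

\begin{lem}\label{Z2}
Let $G$ be residually $p$, and let $H\cong\Z^2$ be a subgroup. If some homomorphism $\alpha\colon G\to\Z$ is non-zero on $H$, then $H$ is topologically $p$-embedded in $G$.
\end{lem}

\begin{proof}
Take a basis $c,s$ of $H$ with $\alpha(c)=0\neq\alpha(s)$, and fix $k\geq 1$. Choose $U_1\np G$ with $c^{p^k}\notin U_1$. Then $p^k$ divides the order of $c$ modulo $U_1$, and hence divides $q=[G:U_1]$. Let $U_2=\alpha^{-1}(p^l\Z)$, with $l$ so large that $q$ divides the order of $s$ modulo $U_2$.

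Suppose $c^as^b\in U_1\cap U_2$. Since $c\in U_2$, we get $q\mid b$. Then $s^b\in U_1$, so $c^a\in U_1$ and $p^k\mid a$. Thus $U_1\cap U_2\cap H\leq H^{p^k}$. Every $N\np H$ contains some $H^{p^k}$, so we are done.
\end{proof}

\begin{lem}\label{torus}
Let $M$ fibre over the circle with compact fibre $\Sigma$, where $\chi(\Sigma)<0$. Let $\alpha\colon\pi_1M\to\Z$ be the induced map. If $S$ is an embedded incompressible torus in the interior of $M$, then $H=\pi_1S$ is its own centraliser in $\pi_1M$, and $\alpha(H)\neq0$.
\end{lem}

\begin{proof}
Non-trivial abelian subgroups of $\ker\alpha=\pi_1\Sigma$ are infinite cyclic. So $\alpha(H)\neq0$, and every abelian subgroup of $\pi_1M$ is free abelian of rank at most two. If $z$ centralises $H$, it follows that $A=\gp{H,z}\cong\Z^2$ contains $H$ with finite index $d$.

Let $Y$ be the cover of the interior of $M$ corresponding to $A$. It is aspherical, so $H_2(Y;\Z)=H_2(A;\Z)\cong\Z$. The torus $S$ lifts to an embedded torus in $Y$ representing $d$ times a generator. In particular the lift bounds no compact submanifold. If it is non-separating, some loop crosses it exactly once. Otherwise both sides have non-compact closure, and some proper line crosses it exactly once. Intersection with this loop or line is a homomorphism $H_2(Y;\Z)\to\Z$ taking $[S]$ to $\pm1$. Hence $d=1$ and $z\in H$.
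\end{proof}

Surface bundle groups are known to be virtually residually $p$ \cite{AF13,Kob13}. For completeness we include the argument, as in \cite{Kob13}.

\begin{lem}\label{resp}
Let $F$ be finitely generated and residually $p$, and let $\psi$ be an automorphism of $F$ acting trivially on $H_1(F;\F_p)$. Then $F\rtimes_\psi\Z$ is residually $p$.
\end{lem}

\begin{proof}
Elements outside $F$ survive in $p$-group quotients of $\Z$. Given $1\neq g\in F$, choose $K\np F$ with $g\notin K$. After intersecting its finitely many images under automorphisms of $F$, we may assume that $K$ is characteristic. By (P4), the order $q$ of $\psi$ on $F/K$ is a power of $p$. So $g$ survives in the $p$-group $(F/K)\rtimes\Z/q$.
\end{proof}

\begin{theorem}\label{fibred}
Let $M$ be a compact 3-manifold that fibres over the circle with fibre of negative Euler characteristic. If $\pi_1M$ is residually $p$, then its splitting along any finite family of disjoint incompressible tori is $p$-efficient.
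\end{theorem}

\begin{proof}
The edge groups are $p$-separable by Lemma \ref{torus} and (P2). They are topologically $p$-embedded by Lemmas \ref{torus} and \ref{Z2}. Proposition \ref{edges} gives both properties for the vertex groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Pass to an orientable fibred finite cover, with fibre $\Sigma$ of negative Euler characteristic. Some positive power of the monodromy acts trivially on the finite group $H_1(\Sigma;\F_p)$. Its mapping torus is a further finite cover, whose group is residually $p$ by (P3) and Lemma \ref{resp}. Apply Theorem \ref{fibred} to the JSJ tori of this cover.
\end{proof}

\section{Conjugacy $p$-separability}

Let $G$ be finitely generated with a $p$-efficient splitting, and let $\Gamma$ be its pro-$p$ completion. Bars denote closures. The group $\Gamma$ acts on the profinite graph
\[\hT=\varprojlim_{U\np G}U\backslash T .\]
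Its vertex and edge sets are compact, each being a finite union of orbits $\Gamma/\overline{G_x}$ with $x\in T$. By $p$-efficiency $T$ embeds in $\hT$, and for $x\in T$ the stabiliser $\Gamma_x$ is the pro-$p$ completion of $G_x=G\cap\Gamma_x$.

For $U\np G$, define a homomorphism
\[\theta_U\colon U\to H_1(U\backslash T;\Z)\]
by sending $u$ to the image of $[v,uv]$. It does not depend on the vertex $v$, and so is $G$-equivariant. By (P1) it extends to a continuous $\Gamma$-equivariant homomorphism $\overline U\to H_1(U\backslash T;\Z_p)$.

Let $U'\np G$ be the kernel of $\theta_U\bmod p$. Then $U'\backslash T\to U\backslash T$ is the mod-$p$ homology cover, which induces zero on $H_1(-;\F_p)$. So $\hT$ is connected and has trivial first mod-$p$ homology; that is, it is a pro-$p$ tree \cite{RZ00}. We need three of its properties.

\begin{enumerate}[(T1)]
\item If $\gamma\in\Gamma$ and both $x$ and $\gamma x$ lie in $T$, then $\gamma\in G\Gamma_x$. This follows from the description of the orbits.
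\item There are no finite circuits in $\hT$, since a circuit would be a non-zero homology class.
\item The fixed subgraph $X$ of an element of $\Gamma$ is empty or a pro-$p$ subtree \cite[Theorem 3.7]{RZ00}. In particular it is connected: a continuous map from $X$ to a profinite space is constant if it takes the same value on each edge as on that edge's endpoints.
\end{enumerate}

The next lemma is a form of the axis argument of Ribes and Zalesskii \cite{RZ96}. Our proof uses homology of covers, as Boggi and Zalesskii \cite{BZ} do for curves on surfaces.

\begin{lem}\label{axis}
Let $g,h\in G$, with $g$ hyperbolic on $T$. Suppose that $\gamma g\gamma^{-1}=h^\lambda$ for some $\gamma\in\Gamma$ and $\lambda\in\Z_p$. Then $\delta g\delta^{-1}=h^\lambda$ for some $\delta\in\Gamma$ that takes an edge of the axis of $g$ to an edge of $T$.
\end{lem}

\begin{proof}
Fix a vertex $v$ on the axis. Choose $W\np G$ so that the edges of $[v,g^2v]$ have distinct images in $W\backslash T$, and put $m=[G:W]$. The axis then maps to $W\backslash T$ without backtracking, so $[v,g^mv]$ maps to an essential loop. Free groups are residually $p$, so this loop does not lift to a loop in all the iterated mod-$p$ homology covers. Hence there is a last term $V$ of the sequence $W,W',W'',\dots$ containing $g^m$, and $\theta_V(g^m)\neq0$.

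Let $U\np G$ be contained in $V$, and put $n=[G:U]$. The cycle $\theta_U(g^n)$ projects to $(n/m)\theta_V(g^m)$, so it is non-zero. Moreover
\[\gamma\,\theta_U(g^n)=\lambda\,\theta_U(h^n).\]
Thus some edge of $U\backslash T$ occurs in both $\gamma\theta_U(g^n)$ and $\theta_U(h^n)$. In other words, there are edges $e$ of $[v,gv]$ and $f$ of $[v,hv]$, and exponents $a,b\in\Z_p$, such that $\gamma g^ae$ and $h^bf$ have the same image in $U\backslash T$.

The set of such quadruples $(e,f,a,b)$ is compact and shrinks with $U$. So one quadruple works for all $U$, and then $\gamma g^ae=h^bf$ in $\hT$. Take $\delta=h^{-b}\gamma g^a$.
\end{proof}

We recover a known property of free groups.

\begin{clly}\label{free}
Let $F$ be a finitely generated free group, $g,h\in F$ and $\lambda\in\Z_p$. If $g$ is conjugate to $h^\lambda$ in the pro-$p$ completion, then it is conjugate to $h^\lambda$ by an element of $F$.
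\end{clly}

\begin{proof}
We may assume $g\neq1$. Apply Lemma \ref{axis} to the Cayley tree. Stabilisers are trivial, so $\delta\in F$ by (T1).
\end{proof}

\begin{defn}
A graph manifold is \emph{unimodular} if each piece is a product $\Sigma_v\times S^1$ with $\chi(\Sigma_v)<0$, and the fibres on the two sides of each JSJ torus form a basis of its fundamental group.
\end{defn}

Until the end of the proof of Theorem \ref{conj}, let $G$ be the group of a unimodular graph manifold, with its JSJ splitting, and assume that $G$ is residually $p$. Each vertex group is $G_v=F_v\times Z_v$, where $F_v=\pi_1\Sigma_v$ is free and $Z_v=\gp{z_v}$ is the centre. The edges of $T$ at $v$ correspond to an infinite $F_v$-invariant family of boundary lines of the universal cover of $\Sigma_v$. Stabilisers in $F_v$ of distinct lines intersect trivially. For an edge $e=[v,w]$ we have $G_e=Z_v\times Z_w$, and $z_w$ projects to a generator of the stabiliser of $e$ in $F_v$.

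\begin{lem}
The JSJ splitting of $G$ is $p$-efficient.
\end{lem}

\begin{proof}
Let $e=[v,w]$ be an edge of $T$. The abelian group $G_e$ fixes no edge adjacent to $e$, and hence no edge other than $e$. It is therefore its own centraliser, and is closed by (P2).

Suppose $z_v^az_w^b=1$ in $\Gamma$, with $a,b\in\Z_p$. Then $z_w^b$ centralises $G_v$. If $b\neq0$, then so does $z_w^{p^k}$, where $p^k\Z_p=b\Z_p$. This is impossible, since $z_w^{p^k}\in G_v\smallsetminus Z_v$. So $b=0$, and likewise $a=0$. Thus the pro-$p$ completion of $G_e$ embeds in $\Gamma$, which means that $G_e$ is topologically $p$-embedded. Now apply Proposition \ref{edges}.
\end{proof}

Put $\overline Z_{\gamma v}=\gamma\overline{Z}_v\gamma^{-1}$ for $\gamma\in\Gamma$ and $v$ a vertex of $T$. This is well defined, because $\overline Z_v$ is central in $\Gamma_v$. Every edge $e=[v,w]$ of $\hT$ then has $\Gamma_e=\overline Z_v\times\overline Z_w$.

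\begin{lem}\label{local}
Let $e=[v,w]$ be an edge of $T$, let $f\neq e$ be an edge of $\hT$ at $v$, and let $\delta=z_v^az_w^b$ with $a,b\in\Z_p$.
\begin{enumerate}[(i)]
\item If $\delta f=f$, then $b=0$.
\item If $f$ and $\delta f$ both lie in $T$, then $b\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Gamma_v$ acts on the edges at $v$ through the pro-$p$ completion of $F_v$, and $\delta$ acts as $c^b$, where $c$ is the image of $z_w$ in $F_v$. These edges form the inverse limit, over $W\np F_v$, of sets of boundary components of the corresponding covers $\Sigma_W$ of $\Sigma_v$.

Choose $W$ so that $e$, $f$ and some third edge lie over three different boundary components. Let $q$ be the order of $c$ modulo $W$. Intersection with an arc from the first component to the third gives a homomorphism $\beta\colon W\to\Z$ that has $\beta(c^q)=1$ and vanishes on the second component. Its extension $\beta\colon\overline W\to\Z_p$ vanishes on the stabiliser of $f$ in $\overline W$, since that stabiliser is conjugate in $\overline W$ to the closure of the group of the second component.

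(i) The element $c^{qb}\in\overline W$ fixes $f$, so $b=\beta(c^{qb})=0$.

(ii) Write $b=b_0+qb_1$ with $b_0\in\Z$ and $b_1\in\Z_p$. The edge $c^{qb_1}f=c^{-b_0}\delta f$ lies in $T$, over the same boundary component as $f$. So it equals $uf$ for some $u\in W$. Then $u^{-1}c^{qb_1}$ fixes $f$, and $b_1=\beta(u)\in\Z$.
\end{proof}

Call a vertex of a graph a \emph{centre} if it is an endpoint of every edge.

\begin{lem}\label{centre}
Suppose that $1\neq g\in G$ fixes a vertex $v$ of $T$. Then the fixed subgraph $X$ of $g$ in $\hT$ has a centre, and all its centres lie in $T$.
\end{lem}

\begin{proof}
If $X$ has no edges, then $X=\{v\}$ by (T3). So assume that its compact edge set $E$ is non-empty, and let $d_0,d_1$ be the endpoint maps. Every vertex of $X$ lies in the closed set $d_0E\cup d_1E$, since a small clopen neighbourhood of any other vertex would disconnect $X$.

The sets $E_i=\{e\in E: g\in\overline Z_{d_ie}\}$, for $i=0,1$, are closed. They are disjoint because $g\neq1$. Separating them by a clopen set, we can choose an endpoint $r(e)$ of each $e\in E$ continuously, with $r=d_i$ on $E_i$. If two edges of $X$ share a vertex $x$, then $g\in\overline Z_x$, by Lemma \ref{local}(i) applied after translating one of them into $T$. So $r$ takes both edges to $x$.

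We may therefore extend $r$ to $X$ by giving each vertex the value of any edge at it. The extension is continuous, because $d_0\sqcup d_1$ is a quotient map from the compact space $E\sqcup E$ onto the vertex set. By (T3), $r$ is constant. Its value is a centre.

If two edges of $X$ meet at $v$, then $v$ is the only centre, by (T2). Otherwise $X$ has exactly one edge $f$ at $v$. It is a $\Gamma_v$-translate of an edge $e$ of $T$ at $v$; let $c$ generate the stabiliser of $e$ in $F_v$. The image of $g$ in $F_v$ is conjugate in the pro-$p$ completion to some $c^\lambda$. By Corollary \ref{free} it equals $kc^\lambda k^{-1}$ with $k\in F_v$. So $g$ fixes $ke$, and $f=ke$ lies in $T$. Every centre is an endpoint of $f$.
\end{proof}

\begin{theorem}\label{conj}
If the group $G$ of a unimodular graph manifold is residually $p$, then it is conjugacy $p$-separable.
\end{theorem}

\begin{proof}
Let $g,h\in G$ be conjugate in every finite $p$-group quotient. By compactness $h=\gamma g\gamma^{-1}$ for some $\gamma\in\Gamma$. We may assume $g,h\neq1$.

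Suppose that one of them, say $g$, is hyperbolic. By Lemma \ref{axis} we may assume that $\gamma e\in T$ for an edge $e=[v,w]$ of its axis. Then $\gamma g^ne=h^n\gamma e\in T$ for all $n\in\Z$, so by (T2) the element $\gamma$ takes the whole axis into $T$. By (T1), $\gamma=kz_v^az_w^b$ with $k\in G$ and $a,b\in\Z_p$. Applying Lemma \ref{local}(ii) to the two neighbours of $e$ on the axis gives $a,b\in\Z$. So $\gamma\in G$.

Suppose that both are elliptic. Then $\gamma$ takes a centre $v$ of the fixed subgraph of $g$ to a centre of that of $h$. Both centres lie in $T$, by Lemma \ref{centre}. By (T1), after conjugating $h$ in $G$ we may assume $\gamma\in\Gamma_v$. Now $g$ and $h$ lie in $G_v=F_v\times Z_v$ and are conjugate in its pro-$p$ completion. Their $Z_v$-coordinates agree, and their $F_v$-coordinates are conjugate in $F_v$ by Corollary \ref{free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
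We quote two results on closed graph manifolds. Each has a finite cover with residually $p$ fundamental group \cite[Introduction, Proposition 2]{AF13}. Each also has a finite cover whose pieces are products over surfaces of genus at least two, with adjacent fibres of intersection number $\pm1$ \cite[Lemma 2.1]{KL98}. Subgroups of residually $p$ groups are residually $p$. So applying the two results in this order gives a unimodular finite cover with residually $p$ group.

A graph manifold $M$ with boundary is a union of pieces of a closed one: attach to each boundary torus the product of a one-holed torus and a circle, without matching the fibres. Take the above cover of the closed manifold. A component of the preimage of $M$ is again unimodular with residually $p$ group. In both cases Theorem \ref{conj} applies.
\end{proof}

The condition on the fibres in Theorem \ref{conj} cannot be replaced by $p$-efficiency.

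\begin{example}\label{ex}
Let $m>1$ be coprime to $p$. Let $H=\Z^2$, $z=(1,0)$ and $z'=(1,m)$. Glue two copies of (pair of pants)${}\times S^1$ along one boundary torus with group $H$, so that the two fibres are $z$ and $z'$. The resulting graph manifold has group
\[G=\gp{H,x,y\mid [x,z]=[y,z']=1}=K\rtimes H.\]
Here $K$ is free on the $H$-conjugates of $x$ and $y$, which are indexed by $H/\gp z$ and $H/\gp{z'}$.

Killing $H^{p^k}$ gives an extension of a free group by a finite $p$-group, which is residually $p$ by (P1) and (P3). Each non-trivial element of $G$ survives for large $k$, so $G$ is residually $p$. The edge group and both vertex groups are retracts of $G$, so the splitting is $p$-efficient.

Choose $s\in H\smallsetminus\gp{z,z'}$, and put $g=xy$ and $h=xsys^{-1}$. If these were conjugate, abelianising $K$ would give an element of $\gp z\cap s\gp{z'}$, which is empty. However, $\gp{z,z'}$ has index $m$ in $H$. So in any finite $p$-group quotient we have $s=z^a(z')^b$ for some integers $a,b$, and there $h=z^agz^{-a}$. Hence $G$ is not conjugacy $p$-separable.
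\end{example}

\end{document}
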